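# A Short Proof of the Limit Laws of Density Power Divergence Tests for Independent Non-Homogeneous Observations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Tests built on the density power divergence are robust substitutes for the likelihood ratio test when observations are independent but not identically distributed. Ghosh and Basu (2018) identified their null limit as a weighted sum of chi-square variables. We give a self-contained proof, about a page long, based on one inequality and one exact identity. The same argument covers contaminated contiguous alternatives and composite hypotheses. One hypothesis needs repair: the theorem is false as printed, because its conditions do not control the sum of $n$ Taylor remainders. We state the missing uniformity, verify it for normal linear regression, and show by two examples that it cannot be dropped.

## 1. Introduction

A robust test is usable only when its critical values are known, and for divergence based tests these come from a limit theorem. Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ having density $f_i(\cdot;\theta)$. The form of the density may change with $i$, but the parameter $\theta\in\Theta\subset\mathbb R^p$ does not. Regression with a fixed design is the standard instance of this independent non-homogeneous (I-NH) set-up.

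Basu et al. (1998) introduced the density power divergence (DPD), and Basu et al. (2013, 2018) built tests on it for i.i.d. data. Ghosh and Basu (2013) studied the minimum DPD estimator (MDPDE) in the I-NH set-up. Ghosh and Basu (2018), henceforth GB, developed the corresponding tests. Their main result is the null distribution in their Theorem 1, which their Theorems 3 and 6 extend to contaminated alternatives and composite hypotheses.

The existing derivation rests on the limit theorem of Ghosh and Basu (2013). Following Lehmann (1983), that theorem uses one third-order expansion for consistency and another expansion for normality. Each divergence is then expanded, and a result of Dik and de Gunst (1985) is applied. Composite hypotheses require a separate theory of the restricted estimator. Contamination requires a further chain of expansions around the minimum DPD functional; see also Ghosh and Basu (2019).

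The present proof is simpler in the following ways. (1) One inequality produces both the unrestricted and the restricted estimator, with no fixed point theorem. (2) The estimating equation is solved exactly, so no limit theorem for estimators is quoted. (3) The difference of the two estimators is an exact linear image of the unrestricted error, which removes the distribution theory of the restricted estimator. (4) Contamination only shifts the estimating function, so the functional is never expanded.

The tools are classical. Averaging a Hessian along a segment is standard in M-estimation (Newey and McFadden (1994); Jacod and Sørensen (2018), who obtain roots by contraction). Linearizing the Lagrange equations goes back to Aitchison and Silvey (1958). The chi-square series in Theorem 2 is due to Ruben (1962, 1963); see also Kotz, Johnson and Boyd (1967). Our contribution is the shorter route and the correction described next.

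Theorem 1 of GB cannot be proved verbatim, since Section 6 gives counterexamples. Its derivation adds $n$ Taylor remainders and treats the total as negligible, which does not follow from the stated conditions. We therefore replace their condition (C2) by a locally uniform version (C2\*), which says just that this total is negligible. Nothing else in that theorem is changed.

We assume the Ghosh-Basu and Lehmann conditions throughout. They are listed in Section S1 of the appended Supplement, and the proofs are in Section S2.

## 2. The MDPDE and Its Estimating Equation

The DPD between densities $g$ and $f$ is
$$
d_\gamma(g,f)=\int\Big\{f^{1+\gamma}-\Big(1+\frac1\gamma\Big)f^\gamma g+\frac1\gamma g^{1+\gamma}\Big\}\quad(\gamma>0),\qquad d_0(g,f)=\int g\log\frac gf .
$$
For $\tau\ge0$ the objective function is $H_n(\theta)=n^{-1}\sum_iV_i(Y_i;\theta)$, where
$$
V_i(y;\theta)=\int f_i(\cdot;\theta)^{1+\tau}-\Big(1+\frac1\tau\Big)f_i(y;\theta)^\tau
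$$
if $\tau>0$, and $V_i=-\log f_i$ if $\tau=0$. With $u_i=\nabla\log f_i$, put
$$
\psi_i=-\frac{\nabla V_i}{1+\tau}=f_i^\tau u_i-\int f_i^{1+\tau}u_i,\qquad
s_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\psi_i(Y_i;\theta),\qquad
J_n(\theta)=\frac{\nabla^2H_n(\theta)}{1+\tau}.
$$

Let $\theta_0$ be the null value, and let $\mathcal B$ be a small closed ball centred at it. The conditions are local, so the MDPDE $\hat\theta$ is understood to be any *consistent root*. This means that $\hat\theta\to\theta_0$ in probability and $P\{s_n(\hat\theta)=0\}\to1$. We write $W_n=\sqrt n(\hat\theta-\theta_0)$.

At $\theta_0$, define $J^{(i)}=\int u_iu_i^Tf_i^{1+\tau}$, $\Psi_n=n^{-1}\sum_iJ^{(i)}$ and $\Omega_n=n^{-1}\sum_i\operatorname{Cov}\psi_i(Y_i;\theta_0)$. As in GB, assume

**(C1)** $\Psi_n\to J$ and $\Omega_n\to V$.

Then $J$ is positive definite by (A4), while $V$ may be singular. Put $\Sigma=J^{-1}VJ^{-1}$.

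**Lemma 1.** *If $\theta_0$ is the true value and (C1) holds, then $s_n(\theta_0)\Rightarrow N_p(0,V)$ and*
$$
\|J_n(\theta)-J\|\le a_n+b_n|\theta-\theta_0|\quad\text{for all }\theta\in\mathcal B,\qquad a_n=o_P(1),\quad b_n=O_P(1). \tag{2.1}
$$

For a continuous matrix function $F$, let $F[a,b]=\int_0^1F(a+t(b-a))\,dt$. The fundamental theorem of calculus gives the exact identity
$$
s_n(b)-s_n(a)=J_n[a,b]\,\sqrt n\,(a-b),\qquad a,b\in\mathcal B. \tag{2.2}
$$
By (2.1), $J_n[a,b]\to J$ in probability whenever the endpoints, random or not, tend to $\theta_0$ in probability.

**Lemma 2.** *Under any sequence of laws for the data, suppose that (2.1) holds and $s_n(\theta_0)\Rightarrow s$.*

*(i) For each closed set $K\ni\theta_0$, there is a consistent estimator that minimizes $H_n$ locally on $K$ with probability tending to one. In particular, a consistent root exists.*

*(ii) Every consistent root satisfies $W_n\Rightarrow J^{-1}s$.*

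## 3. Testing a Simple Hypothesis

For $H_0:\theta=\theta_0$, the statistic of GB is
$$
T_n=2\sum_{i=1}^nd_\gamma\big(f_i(\cdot;\hat\theta),f_i(\cdot;\theta_0)\big).
$$
Thus $T_n=q_n(W_n,0)$, where
$$
q_n(h,k)=2\sum_{i=1}^nd_\gamma\big(f_i(\cdot;\theta_0+h/\sqrt n),\,f_i(\cdot;\theta_0+k/\sqrt n)\big).
$$

### 3.1 The Null Distribution

Let $A_n(\theta)$ be the Hessian of $n^{-1}\sum_id_\gamma(f_i(\cdot;\theta),f_i(\cdot;\theta_0))$. Condition (C2) of GB is that $A_n(\theta_0)$ converges to a matrix $A$. We use it in the following form.

**(C2\*)** $q_n(h,0)\to h^TAh$, uniformly for $h$ in bounded sets.

**Theorem 1.** *Under $H_0$, (C1) and (C2\*), a consistent root exists, and for every such root*
$$
T_n\Rightarrow\sum_{j=1}^r\zeta_jZ_j^2 .
$$
*Here the $Z_j$ are independent standard normal variables, the $\zeta_j$ are the nonzero eigenvalues of $A\Sigma$, and $r=\operatorname{rank}(VJ^{-1}AJ^{-1}V)$.*

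**Remark 1.** A divergence and its gradient vanish on the diagonal. So, if $A_n$ exists on $\mathcal B$, Taylor's theorem gives $q_n(h,0)=h^TA_n(\bar\theta)h$ with $|\bar\theta-\theta_0|\le|h|/\sqrt n$. Hence (C2) implies (C2\*) when the $A_n$ are equicontinuous at $\theta_0$. It suffices that the third derivatives of the average divergence are bounded uniformly on $\mathcal B$, which is the analogue of (A5).

Condition (C2) also implies (C2\*) when only finitely many distinct models $f_i$ occur, since there are then only finitely many distinct remainders. Finally, (C2\*) is used only to get $T_n=W_n^TAW_n+o_P(1)$. Our proof therefore applies whenever that step of the original derivation is valid.

### 3.2 Contiguous Alternatives and Contamination

Fix $\Delta\in\mathbb R^p$, $\epsilon\ge0$ and points $t_1,t_2,\dots$, and put $\theta_n=\theta_0+\Delta/\sqrt n$. Let $Y_i$ equal $t_i$ with probability $\epsilon/\sqrt n$, and have density $f_i(\cdot;\theta_n)$ otherwise.

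Theorem 3 of GB uses the regularity conditions along $\theta_n$, and it treats the influence function, which depends on $n$, as a fixed vector. We make these two requirements explicit.

**(D1)** The conditions of Section S1 and (C1) hold, with the same $J$ and $V$, when $\theta_n$ replaces $\theta_0$ at sample size $n$.

**(D2)** Each $V_i(t_i;\cdot)$ is twice continuously differentiable on $\mathcal B$, the vector $J^{-1}n^{-1}\sum_i\psi_i(t_i;\theta_0)$ has a limit $\mathrm{IF}$, and
$$
\frac1n\sum_{i=1}^n\Big\{|\psi_i(t_i;\theta_0)|^2+\sup_{\mathcal B}\|\nabla\psi_i(t_i;\cdot)\|\Big\}=o(\sqrt n).
$$

**Theorem 2.** *Assume (D1), (D2) and (C2\*), and put $\widetilde\Delta=\Delta+\epsilon\,\mathrm{IF}$.*

*(i) $T_n\Rightarrow W^TAW$, where $W\sim N_p(\widetilde\Delta,\Sigma)$.*

*(ii) Suppose that $\Sigma$ is invertible and $r\ge1$. Write $\Sigma^{1/2}A\Sigma^{1/2}=\sum_{j\le r}\zeta_je_je_j^T$ with orthonormal $e_j$. Set $\zeta_{(1)}=\min_j\zeta_j$, $\rho_j=\zeta_{(1)}/\zeta_j$ and $\delta_j=(e_j^T\Sigma^{-1/2}\widetilde\Delta)^2$. Then, for every critical value $x>0$,*
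$$
P(T_n>x)\to\sum_{v=0}^\infty C_v\,P\big(\chi^2_{r+2v}>x/\zeta_{(1)}\big),
$$
*where*
$$
C_v=\frac{E\widehat Q^{\,v}}{v!}\prod_{j=1}^r\rho_j^{1/2}e^{-\delta_j/2},\qquad
\widehat Q=\frac12\sum_{j=1}^r\Big(\sqrt{1-\rho_j}\,Z_j+\sqrt{\rho_j\delta_j}\Big)^2 .
$$

## 4. Testing a Composite Hypothesis

Consider $H_0:\upsilon(\theta)=0$, where $\upsilon$ is continuously differentiable with values in $\mathbb R^m$, and its $p\times m$ derivative matrix $\Upsilon(\theta)$ has rank $m$. Let $\theta_0$ be the true value, with $\upsilon(\theta_0)=0$.

The restricted MDPDE $\tilde\theta$ is any consistent estimator that satisfies, with probability tending to one,
$$
\upsilon(\tilde\theta)=0,\qquad s_n(\tilde\theta)=\Upsilon(\tilde\theta)\lambda_n\quad\text{for some }\lambda_n\in\mathbb R^m. \tag{4.1}
$$
The statistic is $S_n=2\sum_id_\gamma(f_i(\cdot;\hat\theta),f_i(\cdot;\tilde\theta))$. Both arguments now vary, so the remainder condition becomes

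**(C2\*\*)** $q_n(h,k)\to(h-k)^TA(h-k)$, uniformly for $h,k$ in bounded sets.

With $\Upsilon=\Upsilon(\theta_0)$, put $Q=J^{-1}\Upsilon(\Upsilon^TJ^{-1}\Upsilon)^{-1}\Upsilon^TJ^{-1}$.

**Theorem 3.** *Under $H_0$, (C1) and (C2\*\*), both estimators exist and $S_n\Rightarrow\sum_{j=1}^r\tilde\zeta_jZ_j^2$. Here the $\tilde\zeta_j$ are the nonzero eigenvalues of $AQVQ$, and $r=\operatorname{rank}(VQAQV)$.*

**Remark 2.** This is the conclusion of Theorem 6 of GB, whose matrix $P_\tau$ is $J^{-1}-Q$. Their condition (C4) is not needed. Its requirement that $P_\tau$ be invertible cannot hold, because $P_\tau\Upsilon=0$.

## 5. Application: Normal Linear Regression

For $\gamma>0$, Gaussian integration gives
$$
d_\gamma\big(N(\mu,\sigma^2),N(\mu',\sigma^2)\big)=\kappa\sigma^{-\gamma}\Big\{1-e^{-\nu(\mu-\mu')^2/\sigma^2}\Big\}, \tag{5.1}
$$
where $\kappa=\gamma^{-1}(1+\gamma)^{1/2}(2\pi)^{-\gamma/2}$ and $\nu=\gamma/(2+2\gamma)$.

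Let $Y_i\sim N(x_i^T\theta,\sigma^2)$ with $\sigma$ known. Assume, as GB do, that $n^{-1}\sum_ix_ix_i^T$ converges. This forces $\max_{i\le n}|x_i|^2/n\to0$. Since $|1-e^{-z}-z|\le z^2/2$ for $z\ge0$, the error in replacing $q_n(h,k)$ by its quadratic term is at most a constant times
$$
|h-k|^4\cdot\frac{\max_{i\le n}|x_i|^2}{n}\cdot\frac1n\sum_{i=1}^n|x_i|^2\longrightarrow0 .
$$
At $\gamma=0$ there is no error. So (C2\*) and (C2\*\*) hold automatically, and the null limit that GB use in this model is valid.

## 6. Illustration: Two Counterexamples

In both examples $\Theta=(-1/2,1/2)$ and $\theta_0=0$, and all the printed hypotheses of Theorem 1 of GB hold. Lemmas 1 and 2 show that $W_n$ has a nondegenerate normal limit. We write $C$ for constants that do not depend on $i$.

**Example 6.1** ($\gamma>0$ and $\tau\ge3\gamma/2$). Let $Y_i\sim N(x_i\theta,\sigma_i^2)$. Take $x_i=\sigma_i=1$ for even $i$, and $\sigma_i=i^{2/\gamma}$, $x_i=i\sigma_i$ for odd $i$.

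The Lehmann conditions are clear. For $1\le j\le3$, the $j$th derivative of $V_i$ is bounded by $C\sigma_i^{-\tau}(x_i/\sigma_i)^j$, which is at most $Ci^{j-3}$ for odd $i$. Thus the Ghosh-Basu conditions and (C1) hold, with $J,V>0$ coming from the even indices. By (5.1), every divergence has the same second derivative $A=2\kappa\nu$ at zero, so (C2) holds.

However, the divergences with odd $i$ add up to at most $\kappa\sum_{i\ge1}\min(i^{-2},\hat\theta^2)=o_P(1)$. Hence $T_n=\frac12AW_n^2+o_P(1)$, and the limit is half of the one claimed.

**Example 6.2** ($\gamma=0$ and any $\tau\ge0$). Let $Y_i=(X_i,\xi_i)$ have independent components. Here $X_i\sim N(\theta,1)$, and $\xi_i$ is Bernoulli with mean $\pi_i(\theta)=\eta_i+\theta^4$, where $\eta_i=e^{-i^2}$.

We have $|\pi_i^{(j)}|\le C\pi_i^{1-j/4}$ for $j\le3$. So the third derivatives of $V_i$ and $\log f_i$ are bounded by $C(1+\eta_i^{-3/4}\xi_i)$, whose mean is at most $2C$. Since $\pi_i'(0)=\pi_i''(0)=0$, at zero we have $|\psi_i|\le|X_i|$ and $|\nabla\psi_i|\le C$. Also, $\Psi_n$ and $\Omega_n$ tend to their values in the $N(\theta,1)$ model, and $A_n(0)=1$. The printed conditions therefore hold for every $\tau$, including $\tau=\gamma$.

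The $i$th divergence is nonnegative and is at least $\pi_i\{\log(\pi_i/\eta_i)-1\}$. For large $n$, this exceeds $n^2\theta^4/5$ whenever $i\ge n/2$ and $|\theta|\ge1/n$. With probability tending to one, $T_n\ge nW_n^4/5$. Thus $T_n\to\infty$ in probability under the null hypothesis.

## 7. Conclusions

The three limit laws need only a central limit theorem for the estimating function, stability of its derivative, and a quadratic approximation to the total divergence. The first two follow from the Ghosh-Basu conditions. The third is a separate requirement, which Remark 1 and Section 5 verify in common cases. We have not settled whether it becomes automatic when $\gamma>0$ and the Ghosh-Basu conditions are imposed at $\gamma$ as well as at $\tau$. Example 6.2 shows that it does not when $\gamma=0$.

## Supplementary Material

### S1. Assumptions

The Ghosh-Basu conditions, specialized to data from the model at an interior point $\theta_0$, are as follows. Expectations are taken under $\theta_0$.

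- **(A1)** The densities have a common support.
- **(A2)** For almost every $y$, $f_i(y;\cdot)$ has three continuous derivatives on $\mathcal B$.
- **(A3)** The integrals $\int f_i(\cdot;\theta)^{1+\tau}$ and $\int f_i(\cdot;\theta)^\tau f_i(\cdot;\theta_0)$ may be differentiated three times under the integral sign.
- **(A4)** Each $J^{(i)}$ is positive definite, and the eigenvalues of $\Psi_n$ are bounded away from zero.
- **(A5)** The third partial derivatives of $V_i(y;\cdot)$ are bounded on $\mathcal B$ by $M_i(y)$, where $n^{-1}\sum_iEM_i(Y_i)=O(1)$.
- **(A6)** If $R_i$ is a given entry of $\nabla V_i(Y_i;\theta_0)$, or of the centred matrix $\nabla^2V_i(Y_i;\theta_0)-E\nabla^2V_i(Y_i;\theta_0)$, then
$$\lim_{N\to\infty}\sup_n\frac1n\sum_{i=1}^nE\big[|R_i|;\,|R_i|>N\big]=0.$$
- **(A7)** With $w_{ni}=\Omega_n^{-1/2}\psi_i(Y_i;\theta_0)$, for every $c>0$,
$$\frac1n\sum_{i=1}^nE\big[|w_{ni}|^2;\,|w_{ni}|>c\sqrt n\big]\to0.$$

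The Lehmann conditions ask that each $\log f_i$ have three derivatives, the third dominated by an integrable function. They also ask that $Eu_i=0$, and that $Eu_iu_i^T=-E\nabla u_i$ be finite and positive definite. We use only these two identities, and only when $\tau=0$.

### S2. Proofs

**Proof of Lemma 1.** At $\theta_0$, differentiating under the integral sign gives $E\psi_i=0$ and $-E\nabla\psi_i=J^{(i)}$. For $\tau=0$ these are the Lehmann identities. Condition (A7) is Lindeberg's condition, so $\Omega_n^{-1/2}s_n(\theta_0)\Rightarrow N_p(0,I_p)$. The first claim now follows from $\Omega_n^{1/2}\to V^{1/2}$.

Let $R_i$ be an entry of the centred Hessian in (A6). Splitting it at level $N$ and centring both parts gives
$$
E\Big|\frac1n\sum_iR_i\Big|\le\frac N{\sqrt n}+\frac2n\sum_iE\big[|R_i|;\,|R_i|>N\big].
$$
Let $n\to\infty$ and then $N\to\infty$. Since $EJ_n(\theta_0)=\Psi_n\to J$, we get $a_n=\|J_n(\theta_0)-J\|=o_P(1)$. The mean value theorem gives (2.1), with $b_n$ a constant multiple of $n^{-1}\sum_iM_i(Y_i)$. This is $O_P(1)$ by (A5) and Markov's inequality. ∎

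**Proof of Lemma 2.** (i) Let $\theta^*$ minimize $H_n$ on the compact set $K\cap\{|\theta-\theta_0|\le n^{-1/4}\}$. It can be chosen measurably, since $H_n$ is continuous in $\theta$ and measurable in the data (Jennrich (1969), Lemma 2). It is consistent by construction.

Let $2\ell$ be the least eigenvalue of $J$. By (2.1), with probability tending to one, $J_n\ge\ell I_p$ throughout this ball. On that event, with $h=\sqrt n(\theta^*-\theta_0)$, Taylor's theorem gives
$$
0\ge\frac{n\{H_n(\theta^*)-H_n(\theta_0)\}}{1+\tau}\ge-h^Ts_n(\theta_0)+\frac\ell2|h|^2 .
$$
Thus $|h|\le2|s_n(\theta_0)|/\ell$, which is less than $n^{1/4}$ with probability tending to one. Then $\theta^*$ lies inside the ball and is a local minimizer on $K$. Taking $K=\mathcal B$ gives a root.

(ii) Take $a=\hat\theta$ and $b=\theta_0$ in (2.2). With probability tending to one,
$$
W_n=J_n[\hat\theta,\theta_0]^{-1}s_n(\theta_0).
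$$
The matrix tends to $J^{-1}$ in probability, and Slutsky's theorem applies. ∎

**Proof of Theorem 1.** By the lemmas, a consistent root exists and $W_n\Rightarrow GV^{1/2}Z$, where $G=J^{-1}$ and $Z\sim N_p(0,I_p)$. Since $W_n$ is tight, (C2\*) gives
$$
T_n=W_n^TAW_n+o_P(1)\Rightarrow Z^TBZ,\qquad B=V^{1/2}GAGV^{1/2}.
$$
An orthogonal diagonalization of $B$ turns $Z^TBZ$ into a sum of independent $\chi^2_1$ variables, weighted by the eigenvalues of $B$. These are the eigenvalues of $AGVG$, because $XY$ and $YX$ have the same characteristic polynomial.

Finally, $V^{1/2}$ is injective on its own range, which contains the range of the symmetric matrix $B$. Hence $\operatorname{rank}B=\operatorname{rank}(V^{1/2}BV^{1/2})=\operatorname{rank}(VGAGV)$. ∎

This completes the proof of the main theorem. The two extensions follow.

**Proof of Theorem 2.** (i) Take independent $X_i\sim f_i(\cdot;\theta_n)$ and $\xi_i\sim\text{Bernoulli}(\epsilon/\sqrt n)$. Let $Y_i=t_i$ if $\xi_i=1$, and $Y_i=X_i$ otherwise. A superscript $X$ marks quantities computed from the $X_i$.

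The proof of Lemma 1 applies unchanged to triangular arrays. By (D1) and $\theta_n\to\theta_0$, it gives (2.1) for $J_n^X$ and $s_n^X(\theta_n)\Rightarrow N_p(0,V)$. By (2.2), $s_n^X(\theta_0)\Rightarrow N_p(J\Delta,V)$.

Put
$$
L_i=\sup_{\mathcal B}\|\nabla\psi_i(X_i;\cdot)\|+\sup_{\mathcal B}\|\nabla\psi_i(t_i;\cdot)\|,\qquad k_n=\frac1n\sum_i\xi_iL_i .
$$
The first terms of the $L_i$ have bounded average expectation, by (A5), (A6) and $n^{-1}\sum_i\|J^{(i)}\|\le\operatorname{tr}\Psi_n$. With (D2), this gives $Ek_n=\epsilon n^{-3/2}\sum_iEL_i\to0$. Since $\|J_n-J_n^X\|\le k_n$ on $\mathcal B$, (2.1) holds for $J_n$.

Up to an error of norm at most $|\Delta|k_n$,
$$
s_n(\theta_0)=s_n^X(\theta_0)-\frac1{\sqrt n}\sum_i\xi_i\psi_i(X_i;\theta_n)+\frac1{\sqrt n}\sum_i\xi_i\psi_i(t_i;\theta_0).
$$
The middle term has mean zero and covariance $\epsilon n^{-1/2}\Omega_n\to0$. The last term has mean tending to $\epsilon J\,\mathrm{IF}$, and total variance at most $\epsilon n^{-3/2}\sum_i|\psi_i(t_i;\theta_0)|^2\to0$. Thus $s_n(\theta_0)\Rightarrow N_p(J\widetilde\Delta,V)$. Lemma 2 and (C2\*) give (i).

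(ii) Since $q_n\ge0$, the matrix $A$ is positive semidefinite, so $0<\rho_j\le1$. The variable $U=W^TAW/\zeta_{(1)}$ is distributed as $\sum_j(Z_j+\sqrt{\delta_j})^2/\rho_j$. Completing the square gives
$$
Ee^{y(aZ_1+b)^2/2}=(1-ya^2)^{-1/2}\exp\frac{yb^2}{2(1-ya^2)},\qquad ya^2<1 .
$$
Fix $t>0$ and put $z=(1+2t)^{-1}$. Applying this formula to each term of $U$ and of $\widehat Q$ yields
$$
Ee^{-tU}=\prod_{j=1}^r\Big\{\frac{\rho_jz}{1-(1-\rho_j)z}\Big\}^{1/2}\exp\Big\{\frac{\delta_j\rho_jz/2}{1-(1-\rho_j)z}-\frac{\delta_j}2\Big\}
=C_0z^{r/2}Ee^{z\widehat Q}=\sum_{v\ge0}C_vz^{r/2+v}.
$$
The $C_v$ are nonnegative, and letting $t\downarrow0$ shows that they sum to one. Also, $z^{r/2+v}$ is the Laplace transform of $\chi^2_{r+2v}$. So $U$ has the stated mixture distribution. This distribution is continuous, and (ii) follows from (i). ∎

**Proof of Theorem 3.** Lemma 2(i) with $K=\{\theta\in\mathcal B:\upsilon(\theta)=0\}$, together with Lagrange's multiplier rule, provides $\tilde\theta$.

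Put $D_n=\sqrt n(\hat\theta-\tilde\theta)$ and $\bar J=J_n[\hat\theta,\tilde\theta]$. The following identities hold with probability tending to one. By (2.2) and (4.1),
$$
D_n=\bar J^{-1}\Upsilon(\tilde\theta)\lambda_n .
$$
Since $\upsilon$ vanishes at both $\tilde\theta$ and $\theta_0$,
$$
\Upsilon[\tilde\theta,\hat\theta]^TD_n=\sqrt n\,\upsilon(\hat\theta)=\Upsilon[\theta_0,\hat\theta]^TW_n .
$$
Eliminating $\lambda_n$ gives
$$
D_n=\bar J^{-1}\Upsilon(\tilde\theta)\big\{\Upsilon[\tilde\theta,\hat\theta]^T\bar J^{-1}\Upsilon(\tilde\theta)\big\}^{-1}\Upsilon[\theta_0,\hat\theta]^T\,W_n .
$$
By consistency, the matrix in braces tends in probability to the invertible matrix $\Upsilon^TJ^{-1}\Upsilon$, and the whole coefficient of $W_n$ tends to $QJ$. Hence $D_n\Rightarrow QV^{1/2}Z$. By tightness and (C2\*\*),
$$
S_n=q_n(W_n,W_n-D_n)=D_n^TAD_n+o_P(1).
$$
The proof of Theorem 1 now applies with $G=Q$. ∎
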